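# Photon emission and absorption with efficiency approaching unity by a single ion without a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that one trapped ion in free space can exchange a photonic qubit with a weakly focused beam, such as the mode of an optical fiber, with an efficiency arbitrarily close to one. The protocol alternates weak Raman pulses with gates on the ion, its motion and two auxiliary qubits. It uses no measurement and no postselection. With ideal gates, emission and absorption both approach the efficiency $cN/(1+cN)$. Here $c$ is the small probability of scattering coherently into the beam, and $N$ is the mean number of scattered photons, which can be chosen freely. Conversely, we prove that no control of a single ion achieves a better scaling of the error with $N$ and with the aperture.

---

A quantum network must move qubits between matter and a single optical mode. For a trapped ion, this transfer competes with spontaneous emission into all other directions and decay channels. Steiner *et al.* [1] addressed the problem by placing a $^{174}$Yb$^+$ ion in a fiber cavity of cooperativity $C_0=0.032$. At 935 nm they found a probability of 1.8(5)% for emission into the fiber, and 1.8(2)% for absorption of an incoming photon.

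The limits of the cavity approach are well understood. Storage and retrieval are governed by the factor $2C_0/(1+2C_0)$ [2]. For a $\Lambda$-type emitter with optimized output coupling, photon generation fails with probability at least
$$\frac{2}{1+\sqrt{1+2C_{\rm in}/(1-r_u)}},$$
where $C_{\rm in}$ is the cooperativity with respect to internal cavity loss and $r_u$ is the branching ratio back to the initial state [3]. Schupp *et al.* saturated the corresponding bound for their mirrors, with a collection probability of 72(3)% [4]. Without a cavity, the efficiency of a point-like emitter is limited by the overlap of the beam with the dipole wave. This overlap is at most 1/2 for access from one side [5].

Directional emitters avoid the overlap limit. Atomic arrays can serve as phased antennas [6]. The closest proposal to ours is that of Wang *et al.* [7], who form an antenna from a center-of-mass wavefunction by using holes in a Fermi sea, and predict cooperativities comparable to those of cavities. These schemes involve many atoms. A lone wave packet also has a directional coherent component in its scattered light, but that component is accompanied by incoherent scattering with recoil [8].

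Here we show that the unwanted scattering of a single ion can be made harmless. The efficiency then has no ceiling set by aperture, branching ratio or mirror loss. We build on four known ideas:

- Scattering that does not distinguish two qubit states preserves their coherence [9].
- An error-correcting code can remove noise while retaining a weak signal [10].
- Cyclic gate sequences separate the terms of an interaction [11].
- A time-dependent coupling shapes or absorbs a wave packet [12].

Our contributions are a protocol that turns these ideas into a deterministic interface, and a bound showing that its scattering cost is optimal up to a constant. All gates and resets are assumed ideal.

We consider a far-detuned laser that drives Raman scattering out of a long-lived level $f$. A fraction $B_g$ of the scattering events ends in a level $g$ that is dark to the laser. For the transition of Ref. [1], $f$ and $g$ are the $m_J=+1/2$ and $m_J=-3/2$ states of $^2$D$_{3/2}$, the laser is $\sigma^-$ polarized, and $B_g=0.018/2=0.009$. Decay to all other levels is included, in particular the 98.2% branch to $^2$S$_{1/2}$.

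We choose two motional states and write $|F\rangle=|f,\chi_f\rangle$ and $|G\rangle=|g,\chi_g\rangle$. A scattering event takes $|F\rangle$ to $|G\rangle$ with some probability $c$, and the photon then occupies a definite mode $v$. Suppose both motional states are the same isotropic Gaussian, of rms size $w/\sqrt2$ per axis, and the laser runs along the quantization axis. For $kw\gg1$, where $k=2\pi/\lambda$, the mode $v$ is then a Gaussian beam of waist $w$, and
$$c\simeq\frac{3B_g}{4k^2w^2}.\tag{1}$$

The state to be sent or received is held in a *memory* qubit. A second qubit serves as a *flag*. Neither couples to light. The protocol consists of $R$ rounds of four steps.

1. Prepare the ion in $\sqrt{1-\epsilon}\,|G\rangle+\sqrt\epsilon\,|F\rangle$ and the flag in $|0\rangle$.
2. Apply a controlled gate $V$. It does nothing if the ion is in $|G\rangle$. Otherwise it applies to $|\text{memory},\text{flag}\rangle$ a unitary with
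$$|0,0\rangle\to|0,1\rangle,\qquad |1,0\rangle\to\sin\vartheta\,|0,0\rangle+\cos\vartheta\,|1,1\rangle.\tag{2}$$
3. Apply four weak Raman pulses whose phases advance by $\pi/2$. Follow each pulse by the gate
$$Z=\Pi_0+i\Pi_1-\Pi_2-i\Pi_3.\tag{3}$$
Here $\Pi_0$ projects onto the levels driven by the laser, $\Pi_1$ and $\Pi_2$ project onto $|G\rangle$ with flag 0 and 1 respectively, and $\Pi_3$ projects onto everything else.
4. Apply $V^\dagger$ and reset the ion and the flag, for instance by swapping in fresh states.

Both memory states scatter at the same rate. If a scattering event leaves the ion anywhere outside $|G\rangle$, step 4 undoes Eq. (2) and restores the memory, whatever the recoil and the final level. If the ion lands in $|G\rangle$ with flag 0, the memory has passed from 1 to 0 while a photon was emitted into $v$. This is the signal. If the ion lands in $|G\rangle$ with flag 1, the memory is weakly dephased. The signal rate is of order $\vartheta^2$, whereas the dephasing rate is of order $\vartheta^4$. The gate $Z$ places the signal in the temporal mode that is uniform over the four pulses, and all other scattering in orthogonal temporal modes.

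We use a definition of efficiency that requires coherence. Let $x=0,1$ label the input, which is the memory state for emission and the photon number for absorption. Let $|\Phi_x\rangle$ be the unnormalized state of everything else when the output is found to be $x$ as well. We set
$$\eta=|\langle\Phi_0|\Phi_1\rangle|^2.\tag{4}$$
For pure photon loss, $\eta$ is the usual transmission. In general it is a lower bound on the probability of a successful transfer.

We first consider emission. Let $u$ be the desired mode within one pulse. Let the desired wave packet have amplitude $\alpha_j$ in round $j$, with $\sum_j|\alpha_j|^2=1$ and $\max_j|\alpha_j|^2=O(1/R)$. For every $N>0$, the supplementary material gives explicit pulse strengths and angles for which, as $R\to\infty$, the mean number of scattered photons tends to $N$ and
$$\boxed{\;\eta\ \ge\ (1-\epsilon)\,|\langle u|v\rangle|^2\,\frac{cN}{1+cN}-o(1).\;}\tag{5}$$
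The product $cN$ thus takes the place of $2C_0$. It is set by the pulse sequence and has no upper limit. With $u=v$, small $\epsilon$ and large $N$, the efficiency is arbitrarily close to one.

The transfer also preserves spin–photon entanglement. Running it twice, with two memory qubits, produces a time-bin qubit, which linear optics converts to polarization. Let the two rails have weights $p$ and $1-p$, with any entanglement to another spin. The unconditional fidelity with the ideal state is
$$\big\|p\,\Phi_1\otimes\Phi_0+(1-p)\,\Phi_0\otimes\Phi_1\big\|^2\ge\eta,$$
because $\|\Phi_0\|^2\|\Phi_1\|^2\ge\eta$.

Equation (5) holds for absorption as well, with the order of the pulse strengths and angles reversed. An unknown photonic qubit is then stored in a single pass, even if the beam area far exceeds the resonant cross section of the ion. This cannot be achieved by repeating a heralded attempt, since the photon is available only once.

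The price is the number of scattered photons, and this price is unavoidable. Suppose the signal lies on a line of branching ratio $B$ and passes through an aperture of solid angle $\Omega$ within one hemisphere. The mean number of photons that the ion scatters into the aperture on this line obeys $N_\Omega\le 3B\Omega N/8\pi$. For arbitrary operations on the ion, its motion and any auxiliary register, including measurement and feedback, we prove
$$\frac{\eta}{1-\eta}\le\begin{cases}8N_\Omega&\text{(emission)},\\[2pt] 68\,\big(1+\sqrt{N_\Omega}\big)^2&\text{(absorption)}.\end{cases}\tag{6}$$
For every cone around the quantization axis we also give a motional state for which $v$ lies inside the cone and $c\ge{\rm const}\times B_g\Omega$. Since $B_g=B/2$ here, the smallest attainable error is
$$1-\eta=\Theta\!\left(\frac1{B\,\Omega\,N}\right)\qquad\text{for }B\Omega N\ge1.\tag{7}$$

The table evaluates Eqs. (1) and (5) for $u=v$ and $\epsilon\to0$.

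| Line | Waist | $c$ | $N$ for $\eta=90\%$ |
|---|---|---|---|
| Yb$^+$, 935 nm | 6.1 µm, as in Ref. [1] | $4.0\times10^{-6}$ | $2\times10^6$ |
| Yb$^+$, 935 nm | $\lambda$ | $1.7\times10^{-4}$ | $5\times10^4$ |
| any line with $B_g=1/2$ | $\lambda$ | $9\times10^{-3}$ | $1\times10^3$ |

These figures describe what is possible in principle and are not a forecast for present experiments. The weak-pulse limit needs $R\gg N/\epsilon$ rounds, and errors of the gates and resets accumulate over all of them. The number $N$ counts only scattering by the interface laser. In emission, the beam also carries photons in temporal modes orthogonal to the signal. They must be removed by linear optics, and Eq. (6) shows that such photons are necessary at high efficiency.

In summary, a single ion can emit and absorb a photonic qubit in a fiber-compatible beam with efficiency approaching one. The cooperativity and dipole-overlap limits therefore do not bound an ion whose motion and auxiliary qubits are under full control. They are replaced by the trade-off (7) between error and scattered light.

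## Supplementary material

### Model

We use the standard Markovian input–output description [13]. A channel $\mu$ specifies a spectral line, a direction $\mathbf n$ and a polarization $\boldsymbol\xi_\mu$. Sums over $\mu$ include the angular integral. The white-noise field $b_\mu(t)$ couples to the ion through
$$L_\mu=\sqrt{3/8\pi}\;e^{-ik\mathbf n\cdot\mathbf r}\,\boldsymbol\xi_\mu^*\!\cdot\mathbf D.\tag{8}$$
Here $\mathbf r$ is the position operator, and $\mathbf D$ is the dipole lowering operator of the line, normalized so that $\mathbf D^\dagger\!\cdot\mathbf D$ is its emission rate. Lasers are treated as classical drives. We define $N=\int dt\sum_\mu\langle L_\mu^\dagger L_\mu\rangle$, maximized over the inputs $x=0,1$.

For the protocol we take the usual far-detuned limit, in which the excited state is eliminated [14] and the uniform light shift is compensated. The $f\to g$ term of $\mathbf D$ is then
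$$\sqrt{B_g\Gamma(t)}\;e^{i\mathbf k_L\cdot\mathbf r}\,\mathbf d\,|g\rangle\langle f|,$$
where $\Gamma$ is the total scattering rate out of $f$, $\mathbf k_L$ is the laser wave vector and $\mathbf d$ is a unit vector. About the remaining terms we need only the following facts:

- $L_\mu=L_\mu\Pi_0$ and $\Pi_0|G\rangle=0$.
- The operator $\sum_\mu L_\mu^\dagger L_\mu$ has norm $O(\Gamma)$. On level $f$ it equals $\Gamma$, for any motional state.

Scattering back into $f$ is allowed. We work in the interaction picture of the undriven ion. The free evolution of the ion is undone between pulses as part of the gates, so the four pulses of a round have the same $L_\mu(t)$ up to the laser phase.

Let each pulse have strength $\int\Gamma\,dt=h/4$. The normalized ion–photon state of one scattering event is
$$|\Xi\rangle=\sqrt{4/h}\int dt\sum_\mu L_\mu(t)|F\rangle\otimes b_\mu^\dagger(t)|{\rm vac}\rangle.$$
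We define $c$ and the unit vector $v$ by $\langle G|\Xi\rangle=\sqrt c\,|v\rangle$.

### Map of a single round

The one-photon space of a round is that of one pulse tensored with $\mathbb C^4$. The vectors $e_a$ with components $i^{(1-a)m}/2$, for $a,m=0,\dots,3$, form an orthonormal basis of $\mathbb C^4$. The *signal mode* of the round is $u\otimes e_1$. We call the ion, the flag and all other modes of the round its *waste*.

Let $\varphi$ be the common laser phase of the round, let $\sigma=|0\rangle\langle1|$ act on the memory, and put
$$r=2\epsilon hc\,(1-\cos\vartheta),\qquad \zeta=(1-\epsilon)\,\frac{1+\cos\vartheta}{2}.$$
Given a unit vector $|E\rangle$ of the waste, let $K^{pq}$ be the operator on the memory obtained by sending $q$ photons into the signal mode and projecting the result onto $p$ signal photons and $|E\rangle$. We show that $|E\rangle$ can be chosen so that
$$\begin{aligned}
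K^{00}&={\rm diag}\big(1,e^{-r/2}\big)+O(h^2),\\
K^{10}&=e^{i\varphi}\langle u|v\rangle\sqrt{\zeta r}\;\sigma+O(h^{3/2}),\\
K^{01}&=-e^{-i\varphi}\langle v|u\rangle\sqrt{\zeta r}\;\sigma^\dagger+O(h^{3/2}).
\end{aligned}\tag{9}$$
The phase $\varphi$ only multiplies every $L_\mu$ by $e^{i\varphi}$, so we set it to zero in the derivation.

Since $Z^4=1$, the gates $Z$ can be absorbed into the pulses. Including the laser phase $i^m$, pulse $m$ has the coupling operators
$$i^mZ^{-m}L_\mu Z^m=\sum_a i^{(1-a)m}\,\Pi_aL_\mu.\tag{10}$$
To first order, a scattering event ending in the range of $\Pi_a$ therefore emits into the pattern $e_a$.

*Vacuum input.* The exact propagator $U$ of the four pulses is the time-ordered series of emissions $L_\mu b_\mu^\dagger$, separated by the contractions generated by $-\frac12\sum_\mu L_\mu^\dagger L_\mu$. Its zero-photon part multiplies $|F\rangle$ by $e^{-h/2}$ and leaves $|G\rangle$ unchanged. Its one-photon part maps $|F\rangle$ to $\sqrt h\sum_a\Pi_a|\Xi\rangle e_a$, up to $O(h^{3/2})$. The part with two or more photons has norm $O(h)$.

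For a memory state $\psi$, Eq. (2) reads
$$\psi|0\rangle\to\sin\vartheta\,(\sigma\psi)|0\rangle+(T\psi)|1\rangle,\qquad T={\rm diag}(1,\cos\vartheta).$$
The final gate $V^\dagger$ reverses this map unless the ion is in $|G\rangle$. Apart from the two remainders just listed, the state before the reset is therefore
$$\psi\otimes|Y\rangle+\sqrt{\epsilon hc}\,\Big[T\psi\otimes|G,1\rangle|v\,e_2\rangle+\sin\vartheta\;\sigma\psi\otimes|G,0\rangle|v\,e_1\rangle\Big].\tag{11}$$
The second label of the ion state denotes the flag, and
$$|Y\rangle=\Big(\sqrt{1-\epsilon}\,|G,0\rangle+\sqrt\epsilon\,e^{-h/2}|F,0\rangle\Big)|{\rm vac}\rangle+\sqrt{\epsilon h}\,\Big(\Pi_0|\Xi\rangle e_0+\Pi_3|\Xi\rangle e_3\Big)|0\rangle.$$
This vector does not depend on $\psi$. Its squared norm is
$$1-\epsilon+\epsilon e^{-h}+\epsilon h(1-c)=1-\epsilon hc+O(h^2).$$

We choose
$$|E\rangle\propto|Y\rangle+\sqrt{\epsilon hc}\,|G,1\rangle|v\,e_2\rangle,$$
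with normalization factor $1+O(h^2)$. This state has no photon in the pattern $e_1$. It contains at most one photon, and its one-photon part has norm $O(\sqrt h)$. The two remainders therefore contribute $O(h^2)$ to $K^{00}$ and $O(h^{3/2})$ to $K^{10}$. Projecting Eq. (11) gives, to these orders,
$$K^{00}=1-\epsilon hc+\epsilon hc\,T,\qquad K^{10}=\langle u|v\rangle\sqrt{(1-\epsilon)\epsilon hc}\,\sin\vartheta\;\sigma.$$
These are the first two lines of Eq. (9), since $\zeta r=(1-\epsilon)\epsilon hc\sin^2\vartheta$.

*One-photon input.* Let $a^\dagger=\int dt\sum_\mu u_\mu(t)b_\mu^\dagger(t)$ create a photon in the signal mode of the round. With the coupling operators of Eq. (10),
$$Ua^\dagger=a^\dagger U-\int dt\;U(t_{\rm end},t)\sum_\mu u_\mu(t)L_\mu^\dagger(t)\;U(t,0).$$
The first term leaves the signal mode occupied and does not contribute to $K^{01}$. Applied to the vacuum, the second term has a one-photon part of norm $O(h)$, which contributes $O(h^{3/2})$. In its zero-photon part both propagators can be replaced by the identity, again with error $O(h^{3/2})$.

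The sum over the four pulses now selects the term $a=1$ of Eq. (10). What remains is $-\sqrt{1-\epsilon}\,|y\rangle\otimes\psi|0\rangle$, where $|y\rangle$ lies in the driven levels and $\langle F|y\rangle=\sqrt{hc}\,\langle v|u\rangle$. Applying $V^\dagger$ and projecting the flag onto 0 turns $\psi$ into $\sin\vartheta\,\sigma^\dagger\psi$. The component $\sqrt\epsilon\,e^{-h/2}|F,0\rangle$ of $|E\rangle$ then gives the last line of Eq. (9).

### Emission and absorption efficiency

Fix $N$ and $\epsilon$, and let $\beta=1/(1+cN)$. On $[\beta^2,1]$ the function $P(z)=z-\beta\sqrt z$ is convex and rises from 0 to $1-\beta$, with $P'\ge1/2$. We define $1=z_0\ge z_1\ge\dots\ge z_R=\beta^2$ and the parameters of round $j$ by
$$P(z_j)=(1-\beta)\sum_{i>j}|\alpha_i|^2,\qquad r_j=\ln\frac{z_{j-1}}{z_j},\qquad 1-\cos\vartheta_j=\frac{\beta}{\sqrt{z_{j-1}}}.\tag{12}$$
The pulse strength is then $h_j=r_j\sqrt{z_{j-1}}/(2\epsilon c\beta)$. Since $z_{j-1}-z_j\le2|\alpha_j|^2$, we have $h_j=O(1/R)$.

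*Scattered photons.* With at most one incoming photon, the pulses of round $j$ change the state by $O(\sqrt{h_j})$ in the frame of Eq. (10). The round therefore scatters $\epsilon h_j+O(h_j^{3/2})$ photons on average. The sum over rounds converges to
$$\frac1{2c\beta}\int_{\beta^2}^1\frac{dz}{\sqrt z}=\frac{1-\beta}{c\beta}=N.$$

*Emission.* Let $|\mathcal E\rangle$ be the product of all waste vectors $|E_j\rangle$, the memory state $|0\rangle$, and the vacuum of those combinations of signal modes that are orthogonal to the target wave packet. Put $A_x=\langle\mathcal E|\Phi_x\rangle$. Each round acts on fresh field modes and a freshly reset ion and flag, so exactly
$$A_0=\langle0|K_R^{00}\cdots K_1^{00}|0\rangle,\qquad A_1=\sum_j\alpha_j^*\,\langle0|K_R^{00}\cdots K_j^{10}\cdots K_1^{00}|1\rangle.$$

The $K_j^{00}$ are contractions, so their errors add up to $O(\sum_jh_j^2)=O(1/R)$. Moreover $\sum_j|\alpha_j|h_j^{1/2}=O(1)$ and $\sum_j|\alpha_j|h_j^{3/2}=O(1/R)$. With $\varphi_j=\arg\alpha_j$, Eq. (9) gives $A_0=1+O(1/R)$ and
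$$|A_1|=|\langle u|v\rangle|\sum_j|\alpha_j|\sqrt{\zeta_jr_jz_{j-1}}+O(1/R).\tag{13}$$

By construction $\zeta_j=(1-\epsilon)P'(z_{j-1})$. The inequality $\ln s\ge1-1/s$ gives $r_jz_{j-1}\ge z_{j-1}-z_j$. Convexity of $P$ then yields
$$\zeta_jr_jz_{j-1}\ge(1-\epsilon)\big[P(z_{j-1})-P(z_j)\big]=(1-\epsilon)(1-\beta)|\alpha_j|^2.$$
Hence
$$|A_1|\ge|\langle u|v\rangle|\sqrt{(1-\epsilon)(1-\beta)}-O(1/R).$$
The part of $\Phi_0$ orthogonal to $\mathcal E$ has norm at most $\sqrt{1-|A_0|^2}$, so
$$\sqrt\eta\ge|A_0||A_1|-\sqrt{1-|A_0|^2}.$$
This proves Eq. (5), with an error $O(R^{-1/2})$ at fixed $c$, $N$ and $\epsilon$.

*Absorption.* Now let $|\mathcal E\rangle$ be the product of the waste vectors and the vacuum of all signal modes. The amplitude $A_0$ is as before, and
$$A_1=\sum_j\alpha_j\,\langle1|K_R^{00}\cdots K_j^{01}\cdots K_1^{00}|0\rangle.$$
The damping factors $e^{-r_i/2}$ now come from the rounds after $j$. We number the rounds backwards in time and use Eq. (12) with $\varphi_j=\arg\alpha_j$. This gives Eq. (13) again, and hence Eq. (5).

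### Choice of the motional states

Suppose that the pulses are short compared with the motion, or that $\chi_f=\chi_g$ is a trap eigenstate. Then $v$ is the pulse envelope times an angular amplitude proportional to $\mathbf d_\perp(\mathbf n)S(\mathbf n)$. Here $\mathbf d_\perp$ is the part of $\mathbf d$ transverse to $\mathbf n$, and
$$S(\mathbf n)=\langle\chi_g|e^{i(\mathbf k_L-k\mathbf n)\cdot\mathbf r}|\chi_f\rangle,\qquad c=\frac{3B_g}{8\pi}\int|\mathbf d_\perp|^2|S|^2\,d^2n.\tag{14}$$
For the $\sigma^+$ transition, $|\mathbf d_\perp|^2=(1+n_z^2)/2$. We take $\mathbf k_L=k\hat{\mathbf z}$. For short pulses, any other $\mathbf k_L$ is compensated by a momentum shift of $\chi_f$.

*Gaussian beam.* For the Gaussian state of the main text, $S=\exp[-k^2w^2(1-n_z)/2]$. This is the complex-source beam [15], whose paraxial limit is the circularly polarized TEM$_{00}$ mode of waist $w$. Equation (14) gives
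$$c=\frac{3B_g}{8}\int_0^2(2-2s+s^2)\,e^{-k^2w^2s}\,ds,$$
whose leading term is Eq. (1). If this state is the ground state of the trap, the pulses may be much longer than the gates. They then nearly fill the time axis, so a sufficiently slow continuous wave packet can be emitted or absorbed.

*Mode confined to a cone.* For a cone of half-angle $\theta\le\pi/2$, put $q_0=2k\sin(\theta/2)$. Fix a smooth isotropic momentum wavefunction, scale it so that it is supported in the ball of radius $q_0/2$, and use it for both $\chi_f$ and $\chi_g$. Then $S=S_0(q/q_0)$ with $q=k|\mathbf n-\hat{\mathbf z}|$. The fixed continuous function $S_0$ satisfies $S_0(0)=1$ and vanishes beyond 1, so $v$ lies inside the cone. Using $d^2n=2\pi q\,dq/k^2$, $\Omega=\pi q_0^2/k^2$ and $|\mathbf d_\perp|^2\ge1/2$, we find
$$c\ge\frac{3B_g\Omega}{8\pi}\int_0^1s\,|S_0(s)|^2\,ds.$$
Together with Eq. (5), this gives the upper bound on the error in Eq. (7).

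*Tight traps.* In principle the wave packet need not be as wide as the beam. Let an isotropic trap have ground-state rms size $\ell$, and take $\chi_f=e^{-i\mathbf k_L\cdot\mathbf r}|0\rangle$. A Fock state $\chi_g=|m_x,m_y,m_z\rangle$ gives
$$S=e^{-k^2\ell^2/2}\prod_i\frac{(-ik\ell n_i)^{m_i}}{\sqrt{m_i!}}.$$
Finite superpositions therefore make $S$ proportional to any polynomial in $\mathbf n$. Polynomials are dense on the sphere, so $v$ can approximate any mode of the form $\mathbf d_\perp\times$ scalar. As with superdirective antennas [16], the coupling $c$ is then very small.

### Bound on the number of scattered photons

The argument is in the spirit of the Wigner–Araki–Yanase theorem [17]. It uses only Eq. (8), with arbitrary $\mathbf D(t)$ and arbitrary operations on the ion and a register. Measurements, feedback and resets are represented by unitaries on a larger register.

Summed over polarizations,
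$$L_\mu^\dagger L_\mu=\frac3{8\pi}\Big[\mathbf D^\dagger\!\cdot\mathbf D-(\mathbf n\cdot\mathbf D)^\dagger(\mathbf n\cdot\mathbf D)\Big].$$
Define $N_\Omega$ like $N$, with the sum restricted to the aperture on the signal line. The formula above gives $N_\Omega\le3B\Omega N/8\pi$.

The same expression is even in $\mathbf n$. Set $s_\mu=+1$ in the aperture, $s_\mu=-1$ in the opposite aperture, and $s_\mu=0$ elsewhere and on other lines. Then
$$\sum_\mu s_\mu L_\mu^\dagger L_\mu=0.\tag{15}$$

In the Heisenberg picture the output fields are $o_\mu=b_\mu+L_\mu$. The difference between the photon counts in the two apertures is
$$Q(t)=\int_0^t dt'\sum_\mu s_\mu\,o_\mu^\dagger o_\mu.$$
It commutes with the ion operators at time $t$ and with later outputs [13]. Consequently, in any state $\Psi$,
$$\frac{d\langle Q\rangle}{dt}=\sum_\mu s_\mu\|o_\mu\Psi\|^2,\qquad \frac{d\langle Q^2\rangle}{dt}=2\sum_\mu s_\mu\langle o_\mu\Psi|Q|o_\mu\Psi\rangle+\sum_\mu s_\mu^2\|o_\mu\Psi\|^2.\tag{16}$$
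For vacuum input $o_\mu\Psi=L_\mu\Psi$, and Eq. (15) gives at all times
$$\langle Q\rangle=0,\qquad\langle Q^2\rangle\le2N_\Omega.\tag{17}$$

We also need an elementary inequality. Let two probability distributions have means $M_0,M_1$, standard deviations $\Delta_0,\Delta_1$ and overlap $\rho=\sum_q\sqrt{p_0(q)p_1(q)}$. Then
$$|M_0-M_1|\,\rho\le(\Delta_0+\Delta_1)\sqrt{1-\rho^2}.\tag{18}$$
To see this, write
$$(M_0-M_1)\rho=\big\langle\sqrt{p_0},(q-M_1)\sqrt{p_1}\big\rangle-\big\langle(q-M_0)\sqrt{p_0},\sqrt{p_1}\big\rangle.$$
The vector $(q-M_x)\sqrt{p_x}$ has norm $\Delta_x$ and is orthogonal to $\sqrt{p_x}$. Its overlap with the other unit vector is therefore at most $\Delta_x\sqrt{1-\rho^2}$.

*Emission.* At the final time, write $Q=a^\dagger a+Q'$, where $a$ is the target mode and $Q'$ acts on the other modes. Expand $\langle\Phi_0|\Phi_1\rangle$ in the eigenspaces of $Q'$ and apply the Cauchy–Schwarz inequality in each. This shows that the distribution of $Q$ for input 0 and that of $Q-1$ for input 1 have overlap $\rho\ge\sqrt\eta$. By Eq. (17), their means differ by 1 and $\Delta_x^2\le2N_\Omega$. Equation (18) gives the first line of Eq. (6).

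*Absorption.* Let $\Psi_0$ and $\Psi_1$ be the states with zero and one incoming photon in the wave packet $u_\mu(t)$. Put $m=1+\sqrt{N_\Omega}$ and $\delta=1-\eta$. Because $Q$ acts only on the light, its distributions in the two states again have overlap $\rho\ge\sqrt\eta$. Equation (17) gives $M_0=0$ and $\Delta_0\le\sqrt2\,m$.

For the other input, $o_\mu\Psi_1=u_\mu\Psi_0+L_\mu\Psi_1$. The mean counts in the two apertures are thus at most $m^2$ and $N_\Omega$. By Eqs. (15) and (17), the first sum in $d\langle Q^2\rangle/dt$ reduces to
$$4\,{\rm Re}\sum_\mu u_\mu^*\langle Q\Psi_0|L_\mu\Psi_1\rangle.$$
By the Cauchy–Schwarz inequality, its time integral is at most $4\sqrt{2N_\Omega}\sqrt{N_\Omega}$. Hence
$$\Delta_1^2\le m^2+(1+4\sqrt2)N_\Omega\le8m^2.$$

Let $a=\int dt\sum_\mu u_\mu^*o_\mu$ be the outgoing mode with the shape of the input. Equations (15) and (16) give
$$M_1=-1+2\,{\rm Re}\,\langle\Psi_0|a|\Psi_1\rangle.$$
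Let $\Lambda_x$ project the final memory onto $x$. These projectors commute with $a$. Since $\|\Phi_x\|^2\ge\eta$, both $\|\Lambda_1\Psi_0\|$ and $\|\Lambda_0\Psi_1\|$ are at most $\sqrt\delta$. Therefore
$$|\langle\Psi_0|a|\Psi_1\rangle|\le\|a^\dagger\Psi_0\|\,\|\Lambda_0\Psi_1\|+\|\Lambda_1\Psi_0\|\,\|a\Psi_1\|\le2m\sqrt\delta.$$
It follows that $|M_1|\ge1-4m\sqrt\delta$, and Eq. (18) yields
$$\sqrt\eta\le(4+3\sqrt2)\,m\sqrt\delta.$$
As $(4+3\sqrt2)^2<68$, this is the second line of Eq. (6). It also completes the proof of Eq. (7).
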